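# Scattering by a random composite: fluctuations at the whole-space rate and the first correction to the mean, at every frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Helmholtz scattering by a bounded body with random microstructure of size $\varepsilon$, in dimensions $d=2,3$. Garnier, Giovangigli, Goepfert and Millien approximated the scattered field with error $\varepsilon^{(d+1)/2}$, times a logarithmic factor if $d=2$. They assumed coercivity, and their approximation contains the unknown mean of the field. We remove the coercivity assumption and, using a static corrector adapted to the body, reduce the error to $\varepsilon^{d/2+1}$ up to logarithms. We also identify the mean to first order as a surface term. For the earlier approximation we remove the logarithm and show that the exponent $(d+1)/2$ cannot be improved.

## 1. Setting and results

### 1.1 The model

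Let $d\in\{2,3\}$. Write $\lg r=\log(e+r)$, and $(v)_E$ for the mean of $v$ over $E$. Repeated indices are summed.

A *medium* is a pair $(a,n)$ of measurable fields on $\mathbb R^d$, with $a$ real symmetric and $\lambda\le a,n\le\lambda^{-1}$. We consider a stationary ergodic random medium with homogenized coefficients $\bar a$ and $\bar n=\mathbb En$. Its correctors $p=(\phi,\sigma,\beta)\in H^1_{\rm loc}$ are defined up to constants and have stationary, centered, square-integrable gradients. Each $\sigma_j$ is skew-symmetric, and
$$q_j:=a(e_j+\nabla\phi_j)-\bar ae_j=\nabla\cdot\sigma_j,\qquad n-\bar n=\nabla\cdot\beta,\tag{1.1}$$
where $(\nabla\cdot\sigma_j)_l=\partial_m\sigma_{j,lm}$. Set $We_j=e_j+\nabla\phi_j$.

We assume two probabilistic estimates, both taken from [1].

**(H)** For every function $X$ of the medium,
$$\operatorname{Var}X\le C\,\mathbb E\int_1^\infty\!\!\int_{\mathbb R^d}\big(\partial^{\rm osc}_{B_\ell(z)}X\big)^2dz\;\ell^{-d}e^{-\ell/C}d\ell .$$
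We only use that the oscillation is at most $2\sup|X'-X|$, the supremum running over media that agree with the given one outside $B_\ell(z)$.

**(C)** For some $c,s_0>0$ and all $y$,
$$\mathbb E\exp\Big(c\big(\|p-(p)_{B_1}\|_{L^2(B_1(y))}/\lg|y|\big)^{s_0}\Big)\le2 .$$

Condition (H) is Hypothesis 1 of [1]. For the inclusion media of [1], (C) follows from (H): this is [1, Proposition 5], which rests on [2, Theorem 4 and the remark after it]. In particular both hold for Matérn inclusions. We assume no smoothness of the medium.

Let $D$ be a bounded $C^4$ domain with connected exterior and outer normal $\nu$. Let $B\supset\overline D$ be a ball, and fix $k>0$. Put
$$(a_\varepsilon,n_\varepsilon)=(a,n)(\cdot/\varepsilon)\ \text{ in }D,\qquad(a_\varepsilon,n_\varepsilon)=(I,1)\ \text{ outside }D.$$
With $\mathsf T$ the outgoing Dirichlet-to-Neumann map, define on $H^1(B)$ the symmetric bilinear form
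$$\mathcal B_\varepsilon(u,v)=\int_B(a_\varepsilon\nabla u\cdot\nabla v-k^2n_\varepsilon uv)-\int_{\partial B}(\mathsf Tu)v .$$
Define $\mathcal B_0$ in the same way with $(\bar a,\bar n)$ in $D$. The difference $P=\mathcal B_\varepsilon-\mathcal B_0$ is an integral over $D$.

The following facts are classical. Both forms satisfy a uniform Gårding inequality, and $\mathcal B_0$ is invertible. Let $u_0$ be the homogenized total field for the incident wave $e^{\mathrm ik\theta\cdot x}$, and $G_0$ the homogenized Green function. Then $u_0$ and $\partial_y^\alpha G_0(\cdot,y)$ belong to $C^2(\overline D)$, locally uniformly in $y\notin\overline D$.

The total field $u_\varepsilon$ solves $\mathcal B_\varepsilon(u_\varepsilon,\cdot)=\mathcal B_0(u_0,\cdot)$. Let $\mathcal E_\varepsilon$ be the event that $\mathcal B_\varepsilon$ has an inverse of norm at most $K$, where $K$ is a large constant. For $g\in C^2(\overline D)$ set
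$$F_\varepsilon(g)=-P(u_\varepsilon,g)\ \text{ on }\mathcal E_\varepsilon,\qquad F_\varepsilon(g)=0\ \text{ otherwise}.$$
On $\mathcal E_\varepsilon$, the Lippmann–Schwinger equation reads
$$\partial^\alpha(u_\varepsilon-u_0)(y)=F_\varepsilon\big(\partial_y^\alpha G_0(\cdot,y)\big),\qquad y\in B\setminus\overline D .$$
Estimates on $F_\varepsilon$ are therefore pointwise estimates on the exterior field and all its derivatives.

### 1.2 Previous results

Define the centered random variable
$$U_\varepsilon(g)=-\int_D(a_\varepsilon-\bar a)W(\tfrac\cdot\varepsilon)\nabla u_0\cdot\nabla g+k^2\int_D(n_\varepsilon-\bar n)u_0g .$$
The main theorem of Garnier, Giovangigli, Goepfert and Millien [1] assumes that $\mathcal B_\varepsilon$ is coercive, as happens at low frequency or with absorption. It states that, for $g=G_0(\cdot,y)$,
$$\|F_\varepsilon-\mathbb EF_\varepsilon-U_\varepsilon\|_{L^2(\Omega)}\le C\begin{cases}\varepsilon^{3/2}|\log\varepsilon|^{1/4},&d=2,\\ \varepsilon^2,&d=3.\end{cases}\tag{1.2}$$
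The mean $\mathbb EF_\varepsilon$ is bounded there by $C\varepsilon$, up to a logarithm if $d=2$, but it is not identified. The abstract of the conference note [3] announces boundary-corrector estimates and a pointwise expansion for the same problem. I know of no proof of a better exponent than in (1.2), and of no identification of the mean.

For the static equation in the whole space, Duerinckx, Gloria and Otto [4] obtained the rate $\varepsilon^{d/2+1}$, with a logarithm if $d=2$. Higher orders are treated in [5]. Josien and Raithel [6] constructed correctors for a flat interface. For the random Dirichlet problem, Bella, Fischer, Josien and Raithel [7] proved optimal decay of the boundary layer in a half-space, and decay with exponent $1/3$ in curved domains. For periodic boundary layers and interfaces, see [8, 9, 10].

### 1.3 New results

Let $\psi_j$ be the solution with $\nabla\psi_j\in L^2(\mathbb R^d)$ of the static problem
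$$-\nabla\cdot a_\varepsilon\nabla\psi_j=\nabla\cdot\big(1_D(a_\varepsilon-\bar a)e_j\big).$$
Set $Z_\varepsilon e_j=e_j+\nabla\psi_j$ and
$$V_\varepsilon(g)=-\int_D(a_\varepsilon-\bar a)Z_\varepsilon\nabla u_0\cdot\nabla g+k^2\int_D(n_\varepsilon-\bar n)u_0g .$$
Like $W$, the matrix $Z_\varepsilon$ comes from $d$ coercive problems that do not involve the frequency, the incident wave or the observation point. Unlike $W$, it depends only on the medium inside the body.

To describe the mean, fix an even mollifier $\varphi\in C_c^\infty(B_1)$ and put $\varphi_R=R^{-d}\varphi(\cdot/R)$. The field $p^R=p-\varphi_R*p$ is stationary and centered. Define
$$b_j=\lim_{R\to\infty}\mathbb E[n\phi_j^R],\qquad \Gamma_{ijl}=\lim_{R\to\infty}\mathbb E\big[(\phi_j^Ra-\sigma_j^R)e_l\cdot We_i\big].\tag{1.3}$$
For a unit vector $\nu$, let $Z^H$ be the unit-scale analogue of $Z_\varepsilon$ for the half-space $H=\{x\cdot\nu<0\}$, constructed in Lemma 4. Let $C_\nu=\{z-s\nu:z\in\partial H\cap B_1,\ 0<s<1\}$, and define
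$$M_{ij}(\nu)=\lim_{R\to\infty}\frac1{|C_\nu|}\,\mathbb E\int_{C_\nu}\Big((1+x\cdot\nu)(a-\bar a)e_j-(\phi_j^Ra-\sigma_j^R)\nu\Big)\cdot Z^He_i .\tag{1.4}$$
These limits exist by Lemma 8, and they do not depend on $D$ or $k$. Using traces from inside $D$, set
$$\mathcal S_0(g)=\int_{\partial D}\big(\Gamma_{lji}\nu_l\,\partial_iu_0\,\partial_jg+k^2(b\cdot\nu)u_0g\big),$$
$$\mathcal S(g)=\mathcal S_0(g)-\int_{\partial D}\big(M_{ij}(\nu)+\Gamma_{ijl}\nu_l\big)\partial_iu_0\,\partial_jg .$$

**Theorem 1.** *Let $k>0$ be arbitrary and $K$ large enough. There are $C,c>0$ and $\gamma=\gamma(d,\lambda)>0$ such that, for $0<\varepsilon\le\frac12$,*
$$\mathbb P(\mathcal E_\varepsilon^c)\le C\exp(-\varepsilon^{-c}),$$
*and the following hold whenever $\|g\|_{C^2(\overline D)}\le1$.*

**(a)** $\ \|F_\varepsilon-V_\varepsilon-\mathbb E[F_\varepsilon-V_\varepsilon]\|_{L^2(\Omega)}\le C\varepsilon^{d/2+1}|\log\varepsilon|^C$.

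**(b)** $\ \|F_\varepsilon-V_\varepsilon-\varepsilon\mathcal S_0\|_{L^2(\Omega)}\le C\varepsilon^2|\log\varepsilon|^C$.

**(c)** $\ \|F_\varepsilon-\mathbb EF_\varepsilon-U_\varepsilon\|_{L^2(\Omega)}\le C\varepsilon^{(d+1)/2}$.

**(d)** $\ |\mathbb EF_\varepsilon-\varepsilon\mathcal S|\le C\varepsilon^{1+\gamma}$.

Part (a) gains half an order over (1.2) and matches the whole-space rate of [4] up to logarithms. Part (b) contains no unknown expectation. If the law of the medium is invariant under $x\mapsto-x$, then $b$, $\Gamma$ and $\mathcal S_0$ vanish by parity. Part (c) is (1.2) without the logarithm and without coercivity. Part (d) identifies the mean, which for $d=3$ is of larger order than the fluctuation scale $\varepsilon^{3/2}$.

In the coercive case $\mathcal E_\varepsilon$ is the whole probability space. The proofs also apply unchanged to complex $k$ for which the forms are coercive.

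**Theorem 2.** *In each dimension there are $D$, $k$, an exterior point $y$ and a one-parameter family of Matérn inclusion media with the following properties, for $g=G_0(\cdot,y)$.*

1. *For every $\delta>0$, the left side of (c) fails to be $O(\varepsilon^{(d+1)/2+\delta})$ for some medium of the family.*
2. *$\mathcal S(g)\ne0$ for some medium of the family.*

So the gain in (a) requires a change of approximation, and the term in (d) is really present. I do not claim that the powers of the logarithm or the exponent $\gamma$ are optimal. The proof gives any $\gamma<\frac12-\frac1{p_*}$, where $p_*>2$ is a Meyers exponent.

**Method.** The sensitivity calculus comes from [4, 1], and correctors adapted to a domain go back to Avellaneda and Lin [11]. Lemma 2 is a variant of the large-scale regularity method of [11, 12]. The passage to Green function bounds follows [13], and their use at an interface follows [6]. The estimates of Sections 2 and 3 are deterministic and survive local changes of the medium, which allows us to apply (H) without coercivity.

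Constants may depend on $d,\lambda,D,B,k$ and the law, but not on $\varepsilon$, $g$ or the realization. We may assume that $\varepsilon$ is small.

## 2. The static problem

This section uses microscopic variables. Put $[f](x)=\|f\|_{L^2(B_1(x))}$. We will use $\int|fg|\le C\int[f][g]$ and $[\kappa*f]\le|\kappa|*[f]$. We also use the representation, valid on any ball $E$,
$$v(y)-(v)_E=\int_E\mathsf K(x,y)\cdot\nabla v(x)\,dx,\qquad|\mathsf K(x,y)|\le C|x-y|^{1-d}.\tag{2.1}$$

### 2.1 Tame media

Keep $\bar a,\bar n$ fixed and let $m_0=1+2/s_0$. A deterministic medium is *tame* if (1.1) has a solution $p$, with each $\sigma_j$ skew, such that
$$N_x:=1+\sup_y\frac{[p-(p)_{B_1(x)}](y)}{\lg^{m_0}|x-y|}<\infty .$$
The triangle inequality and Caccioppoli's inequality give
$$N_y\le CN_x\lg^{m_0}|x-y|,\qquad[W](x)\le CN_x .\tag{2.2}$$
For the random medium, $N_x$ is stationary. Condition (C) and a union bound over a fine lattice give
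$$\mathbb P(N_0>r)\le Ce^{-cr^{s_0}}.\tag{2.3}$$

**Lemma 1.** *If $(a',n')$ agrees with a tame medium outside $B_\ell(z)$, $\ell\ge1$, then it is tame, with $\nabla(p'-p)\in L^2(\mathbb R^d)$ and $N_z'\le C\ell^dN_z$.*

*Proof.* Write $\delta a=a'-a$, and similarly for other quantities. Solve $-\nabla\cdot a'\nabla\delta\phi_j=\nabla\cdot(\delta a\,We_j)$ by Lax–Milgram. Then $\delta q_j=a'\nabla\delta\phi_j+\delta a\,We_j$ is a divergence-free $L^2$ field. Define
$$\nabla\delta\sigma_{j,lm}=\nabla\Delta^{-1}(\partial_m\delta q_{jl}-\partial_l\delta q_{jm}),\qquad\nabla\delta\beta=\nabla^2\Delta^{-1}\delta n .$$
Then $p'=p+\delta p$ solves (1.1) for $(a',n')$, and $\|\nabla\delta p\|_{L^2}\le C\ell^dN_z$. Since $d\ge2$, Poincaré's inequality on dyadic balls gives
$$[\delta p-(\delta p)_{B_1(z)}](y)\le C\lg|y-z|\,\|\nabla\delta p\|_{L^2}.\qquad\square$$

### 2.2 Regularity across the interface

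Let $Q$ be a half-space or $D/\varepsilon$, and put $t(x)=1+\operatorname{dist}(x,\partial Q)$. Uniformly in $Q$, we have $|\{t\le s\}\cap B_r(x)|\le Csr^{d-1}$ for $s\ge1$ and $r>0$. Hence
$$\int_{B_r(x)}t^{-1}\le Cr^{d-1}\lg r,\qquad\int_{B_r(x)}|x-y|^{1-d}t(y)^{-1}dy\le C\lg^2r.\tag{2.4}$$

Let $a^Q=1_Qa+1_{Q^c}I$, and define $\bar a^Q$ likewise. Below, the medium is tame and $A$ denotes either $a^Q$ or $a$. For $f\in L^2(\mathbb R^d)^d$, let $\mathcal Gf=\nabla v\in L^2$ solve $-\nabla\cdot A\nabla v=\nabla\cdot f$. The operator $\mathcal G$ is bounded and symmetric. It annihilates divergence-free fields, and $\mathcal G(A\nabla v)=-\nabla v$.

Put $\Lambda_j=\phi_ja-\sigma_j$. For a vector field $h$ and a Lipschitz function $\eta$ vanishing outside $Q$, (1.1) and the product rule give
$$1_Q(a-\bar a)h+a\nabla(\eta h_j\phi_j)=(1_Q-\eta)(a-\bar a)h+\Lambda_j\nabla(\eta h_j)+\nabla\cdot(\eta h_j\sigma_j).\tag{2.5}$$
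The last term is divergence-free by skew-symmetry.

**Lemma 2.** *If $\nabla\cdot A\nabla v=0$ in $B_R(x)$, $R\ge1$, then*
$$[\nabla v](x)\le C(N_x\lg R)^C\,(|\nabla v|^2)_{B_R(x)}^{1/2}.$$

*Proof.* Center all balls at $x$ and normalize $(p)_{B_1}=0$. If $A=a$, take $Q=\mathbb R^d$ in this proof.

*Step 1: the homogenized estimate.* Solutions of $\nabla\cdot\bar a^Q\nabla\bar v=0$ in $B_r$ satisfy
$$\sup_{B_{r/2}}|\nabla\bar v|^2\le C(|\nabla\bar v|^2)_{B_r}.\tag{2.6}$$
For flat interfaces, and for $r\le C/\varepsilon$, this is the Lipschitz estimate for piecewise constant coefficients across a $C^2$ interface [14]. For larger $r$, either $Q$ misses $B_{2r/3}$, in which case $\bar v$ is harmonic there, or $Q\subset B_{3r/4}$. In the second case let $w$ be harmonic with $w=\bar v$ on $\partial B_r$. Then $\|\nabla(\bar v-w)\|_{L^2(B_r)}\le C\|\nabla w\|_{L^2(Q)}$. So the mean of $|\nabla\bar v|^2$ on any ball of radius $1/\varepsilon$ centered in $B_{r/2}$ is at most $C(|\nabla\bar v|^2)_{B_r}$, and the estimate at that scale gives (2.6).

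*Step 2: approximation.* Put $\mu=N_x\lg^{m_0}R$ and $E(r)=(|\nabla v|^2)_{B_r}^{1/2}$. For $\mu\le r\le R/2$, let $\bar v\in v+H^1_0(B_r)$ be $\bar a^Q$-harmonic. The interior and global Meyers estimates [15] give $p_*=p_*(d,\lambda)>2$ with
$$(|\nabla\bar v|^{p_*})_{B_r}^{1/p_*}\le CE(2r).$$

Let $\delta=(\mu/r)^{1/(d+2)}$. Take a cutoff $\eta$ in $Q\cap B_r$ that vanishes within distance $\delta r$ of the boundary of this set, equals $1$ beyond distance $2\delta r$, and satisfies $|\nabla\eta|\le C/(\delta r)$. Interior estimates give $|\nabla(\eta\nabla\bar v)|\le C\delta^{-1-d/2}r^{-1}E(2r)$. Apply (2.5) with $h=\nabla\bar v$. The energy estimate gives
$$\big(|\nabla(v-\bar v-\eta\phi_j\partial_j\bar v)|^2\big)_{B_r}^{1/2}\le C\Big(\delta^{\frac12-\frac1{p_*}}+\delta^{-1-\frac d2}\frac\mu r\Big)E(2r).$$
By Poincaré's inequality, $(|v-\bar v|^2)_{B_r}^{1/2}\le Cr(\mu/r)^\kappa E(2r)$ for some $\kappa\in(0,1)$. Caccioppoli's inequality and (2.6) then give, for $\vartheta\le\frac14$,
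$$E(\vartheta r)\le C\big(1+\vartheta^{-1-d/2}(\mu/r)^\kappa\big)E(2r).$$

*Step 3: iteration.* Take $T=2r/\mu$, $\alpha=\kappa/(1+d/2)$ and $\vartheta=2T^{-\alpha}$. For a constant $T_0$, we get
$$E(\mu T^{1-\alpha})\le CE(\mu T)\qquad\text{for }T_0\le T\le R/\mu .$$
Starting from $T=R/\mu$, at most $C(1+\log\lg R)$ steps bring $T$ below $T_0$. They cost a factor $C\lg^CR$. Passing from a radius at most $\mu T_0$ to radius $1$ costs $C\mu^{d/2}$. $\square$

Lemma 2 and Caccioppoli's inequality show that an entire $a$-harmonic function of polylogarithmic growth is constant. So a tame medium determines $W$ uniquely.

**Lemma 3.** *For $f\in L^2$,*
$$[\mathcal Gf](x)\le CN_x^C\int\frac{\lg^C|x-y|}{(1+|x-y|)^d}\,[f](y)\,dy .$$

*Proof.* Since $f=|B_1|^{-1}\int f1_{B_1(y)}dy$, it suffices to bound the contribution of a field $f$ supported in $B_1(y)$. Let $r=|x-y|/2$. If $r\le2$, use the boundedness of $\mathcal G$.

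Otherwise, let $f'$ be supported in $B_r(x)$. Lemma 2 in $B_r(y)$ and (2.2) give $[\mathcal Gf'](y)\le C(N_x\lg r)^Cr^{-d/2}\|f'\|_{L^2}$. By symmetry of $\mathcal G$,
$$\|\mathcal Gf\|_{L^2(B_r(x))}\le C(N_x\lg r)^Cr^{-d/2}\|f\|_{L^2}.$$
Lemma 2 in $B_r(x)$ supplies the second factor $r^{-d/2}$. $\square$

### 2.3 The boundary layer

From now on,
$$\eta=\min\{1,\operatorname{dist}(\cdot,Q^c)\},\qquad f_j=(1_Q-\eta)(a-\bar a)e_j+\Lambda_j\nabla\eta .$$
The field $f_j$ is supported in the unit layer inside $\partial Q$. Let $\zeta_T=\zeta((\cdot-z)/T)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$.

**Lemma 4.** *The limit $\nabla\psi_j=\lim_{T\to\infty}\mathcal G(1_Q(a-\bar a)\zeta_Te_j)$ exists in $L^2_{\rm loc}$ and does not depend on $z$. It satisfies $\nabla\cdot(A\nabla\psi_j+1_Q(a-\bar a)e_j)=0$ and*
$$[\nabla\psi-1_Q\nabla\phi](x)\le CN_x^C\,\frac{\lg^Ct(x)}{t(x)}.\tag{2.7}$$

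*Proof.* For any choice of the constants in $p$, (2.5) gives
$$\mathcal G(1_Q(a-\bar a)\zeta_Te_j)=\nabla(\eta\zeta_T\phi_j)+\mathcal G(\zeta_Tf_j)+\mathcal G(\eta\Lambda_j\nabla\zeta_T).$$
To estimate this near $x$, choose $(p)_{B_1(x)}=0$. By Lemma 3 the last term is $O(T^{-1}\lg^CT)$.

The function $[f_j]$ is supported in $\{t\le3\}$, which meets $B_r(x)$ in measure at most $Cr^{d-1}$. So in Lemma 3, a dyadic shell $1+|x-y|\sim r$ contributes at most $CN_x^Cr^{-1}\lg^Cr$ to $[\mathcal G(\zeta_Tf_j)](x)$. Only shells with $r\ge ct(x)$ occur. The sum converges, so $\mathcal G(\zeta_Tf_j)$ has a limit independent of $z$ that obeys the bound in (2.7). Finally, $\nabla(\eta\phi)-1_Q\nabla\phi$ is supported in the unit layer and has local norm at most $CN_x$. $\square$

For $A=a^Q$ we write $\psi^Q$ and $Z^Qe_j=e_j+\nabla\psi_j^Q$. Then $Z_\varepsilon=Z^{D/\varepsilon}(\cdot/\varepsilon)$. The construction commutes with translations, so $Z^H$ is stationary under translations parallel to $\partial H$.

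## 3. The Helmholtz problem

We return to macroscopic variables and lighten the notation:

- $a,n,W,Z,\eta,f_j$ are evaluated at $x/\varepsilon$, with $Q=D/\varepsilon$.
- $p,\psi$ stand for $\varepsilon p(\cdot/\varepsilon)$ and $\varepsilon\psi(\cdot/\varepsilon)$, with $(p)_{B_\varepsilon}=0$.
- $[f](x)=\varepsilon^{-d/2}\|f\|_{L^2(B_\varepsilon(x))}$. Fields given only on $D$ or $B$ are extended by zero.

Put
$$L=N_0\lg(1/\varepsilon),\qquad\omega(x)=\frac\varepsilon{\varepsilon+\operatorname{dist}(x,\partial D)} .$$
We write $X\preceq Y$, or $X=O_*(Y)$, if $|X|\le CL^CY$.

On bounded sets, Section 2 gives
$$[p]\preceq\varepsilon,\qquad[W]+[Z]\preceq1,\qquad[f_j]+[\nabla(\psi-\eta\phi)]+[1_D(Z-W)]\preceq\omega .\tag{3.1}$$
By (2.4), the integrals of $\omega$ and of $|x-\cdot|^{1-d}\omega$ over bounded sets are $\preceq\varepsilon$. Normalize $(\psi-\eta\phi)_B=0$. Then (2.1) gives $[1_B\psi]\preceq\varepsilon$.

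Call a functional on $H^1(B)$ *small* if it has the form $\mathcal R(v)=\int_B(\Phi\cdot\nabla v+\Theta v)$ with $[\Phi]\preceq\varepsilon$ and $[\Theta]\preceq\omega$. By (2.1), it can be rewritten as
$$\mathcal R(v)=\int_B\tilde\Phi\cdot\nabla v+\mathcal R(1)(v)_B,\qquad|\tilde\Phi|\le|\Phi|+C|\cdot|^{1-d}*|\Theta| .\tag{3.2}$$
Here $[\tilde\Phi]+|\mathcal R(1)|\preceq\varepsilon$. In particular a small functional has norm $\preceq\varepsilon$.

Fix a ball $B'$ with $\overline D\subset B'\Subset B$. Vector fields $h\in C^1(\overline D)$ are extended boundedly to $C^1_c(B')$.

**Lemma 5.** *For $h$ and $g$ bounded in $C^1(\overline D)$, and for either choice of $A$, the following functionals are small:*
$$\mathcal R_1(v)=\int\big(1_D(a-\bar a)h+A\nabla(\psi_jh_j)\big)\cdot\nabla v,\qquad\mathcal R_2(v)=\int\big(1_D(n-\bar n)g+n_\varepsilon\psi_jh_j\big)v .$$

*Proof.* By (2.5),
$$1_D(a-\bar a)e_j+A\nabla\psi_j=\nabla\cdot(\eta\sigma_j)+J_j,\qquad J_j=f_j+A\nabla(\psi_j-\eta\phi_j).$$
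The field $J_j$ is divergence-free and $[J_j]\preceq\omega$. Integrating by parts,
$$\mathcal R_1(v)=\int(\psi_jA-\eta\sigma_j)\nabla h_j\cdot\nabla v-\int(J_j\cdot\nabla h_j)v ,$$
which is small. For $\mathcal R_2$, use $[1_B\psi]\preceq\varepsilon$ and take $w=gv$ in the identity
$$\int_D(n-\bar n)w=\int_D(1-\eta)(n-\bar n)w-\int_D\beta\cdot\nabla(\eta w).\qquad\square\tag{3.3}$$

Take $A=a_\varepsilon$, $g\in C^2(\overline D)$ and $h=\nabla g$ on $D$. Then
$$\mathcal B_\varepsilon(\psi_jh_j,\cdot)+P(g,\cdot)=\mathcal R_1-k^2\mathcal R_2\quad\text{is small.}\tag{3.4}$$

**Lemma 6.** *There are $K,m_1,c>0$ such that every tame medium with $\varepsilon L^{m_1}\le c$ belongs to $\mathcal E_\varepsilon$.*

*Proof.* Choose $m_1$ so that $\|\psi\|_{L^2(B)}$, and the norm of (3.4) for $\|g\|_{C^2}\le1$, are at most $C\varepsilon L^{m_1}$. Suppose the claim fails. By the Fredholm alternative there is a sequence of media and scales with $\varepsilon L^{m_1}\to0$, and functions $v_\varepsilon$ with $\|v_\varepsilon\|_{H^1}=1$ and $\|\mathcal B_\varepsilon(v_\varepsilon,\cdot)\|\to0$. Along a subsequence, $v_\varepsilon\rightharpoonup v$.

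For $g\in C^\infty(\overline B)$, the functions $g+\psi_jh_j$ are bounded in $H^1$, because $\|\nabla\psi\|_{L^2}\le C$. By (3.4),
$$\mathcal B_0(g,v_\varepsilon)=\mathcal B_\varepsilon(g+\psi_jh_j,v_\varepsilon)+o(1)\to0 .$$
So $\mathcal B_0(\cdot,v)=0$, hence $v=0$ and $v_\varepsilon\to0$ in $L^2$. Gårding's inequality gives $\|v_\varepsilon\|_{H^1}\to0$, a contradiction. $\square$

Together with (2.3), this proves the bound on $\mathbb P(\mathcal E_\varepsilon^c)$.

On $\mathcal E_\varepsilon$, define $\mathcal Kg\in H^1(B)$ by $\mathcal B_\varepsilon(\mathcal Kg,\cdot)=-P(g,\cdot)$, and put $g_\varepsilon=g+\mathcal Kg$ in $D$. Note that $u_\varepsilon=u_0+\mathcal Ku_0$.

**Lemma 7.** *Let the medium be tame, and let $h$ and $g$ be bounded in $C^1(\overline D)$ and $C^2(\overline D)$ respectively.*

*(i) For either choice of $A$, there is a field $\tilde\Phi$ supported in $\overline B$ with $[\tilde\Phi]\preceq\varepsilon$ and*
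$$\mathcal G(1_D(a-\bar a)h)=\nabla(\psi_jh_j)+\mathcal G\tilde\Phi .\tag{3.5}$$
*In particular, for $A=a_\varepsilon$ we have $\big[1_D\big(h+\mathcal G(1_D(a-\bar a)h)-Zh\big)\big]\preceq\varepsilon$.*

*(ii) On $\mathcal E_\varepsilon$ we have $[1_D(g_\varepsilon-g)]+[1_D(\nabla g_\varepsilon-Z\nabla g)]\preceq\varepsilon$.*

*Proof.* (i) Apply (3.2) to $\mathcal R_1$, noting that $\mathcal R_1(1)=0$. This gives (3.5). By Lemma 3, $[\mathcal G\tilde\Phi]\preceq\varepsilon$ on bounded sets.

(ii) Let $\rho=\mathcal Kg-\psi_jh_j$, with $h=\nabla g$ on $D$. By (3.4), $\mathcal B_\varepsilon(\rho,\cdot)$ is small, so $\|\rho\|_{H^1(B)}\preceq\varepsilon$. Take $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{B'}$. Since $\Delta\rho+k^2\rho=0$ in $B\setminus\overline{B'}$, we have $|\rho|+|\nabla\rho|\preceq\varepsilon$ on $\operatorname{supp}\nabla\chi$. So $w=\chi\rho$ satisfies
$$\int a_\varepsilon\nabla w\cdot\nabla v=\mathcal R(v)+k^2\int n_\varepsilon wv\qquad\text{for all }v\in H^1(B),$$
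with $\mathcal R$ small. The right side vanishes for $v=1$. Rewriting it as in (3.2) and applying Lemma 3,
$$\sup[\nabla w]\le C_1L^{C_1}(\varepsilon+\sup[w]).$$
Comparing $w$ with its mollification at scale $s$ gives
$$\sup[w]\le s\sup[\nabla w]+Cs^{-d/2}\|w\|_{L^2}.$$
With $s=(2C_1L^{C_1})^{-1}$ we obtain $\sup[w]+\sup[\nabla w]\preceq\varepsilon$. Since $[1_B\psi]\preceq\varepsilon$, the claim follows. $\square$

## 4. Fluctuations

Primes refer to a medium that agrees with the given one outside the microscopic ball $B_\ell(z)$. We write $\delta X=X'-X$ and $h^i=\partial_iu_0\nabla g$.

### 4.1 Proof of (a)

Let $X=F_\varepsilon-V_\varepsilon$. Energy estimates give $|X|\le C$ for every medium. If $B_\ell(z)$ misses $D/\varepsilon$, then $\delta X=0$. Otherwise $L'\le C(\ell L)^C$ by Lemma 1 and (2.2), and we claim that
$$|\delta X|\le C(\ell L)^C\varepsilon^{d+1}.\tag{4.1}$$
If one of the two media is not in $\mathcal E_\varepsilon$, Lemma 6 gives $1\le C\varepsilon(\ell L)^C$, and (4.1) follows from $|X|\le C$. So assume both are in $\mathcal E_\varepsilon$.

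Subtracting the two equations gives $\mathcal B_\varepsilon(\delta u_\varepsilon,\cdot)=-\delta P(u_\varepsilon',\cdot)$. Hence
$$-P(\delta u_\varepsilon,g)=\mathcal B_\varepsilon(\delta u_\varepsilon,\mathcal Kg)=-\delta P(u_\varepsilon',\mathcal Kg),$$
and therefore
$$\delta F_\varepsilon=-\int_D\delta a\,\nabla u_\varepsilon'\cdot\nabla g_\varepsilon+k^2\int_D\delta n\,u_\varepsilon'g_\varepsilon .\tag{4.2}$$
Similarly, $\delta Ze_i=\mathcal G(1_D\delta a\,Z'e_i)$ with $A=a_\varepsilon$. By symmetry of $\mathcal G$,
$$\delta V_\varepsilon=-\int_D\delta a\,Z'e_i\cdot Y^i+k^2\int_D\delta n\,u_0g,\qquad Y^i=1_Dh^i+\mathcal G(1_D(a-\bar a)h^i).\tag{4.3}$$

The integrands are supported in a ball of radius $\varepsilon\ell$. By Lemma 7, applied to both media, (4.2) and (4.3) each equal
$$-\int_D\delta a\,Z'\nabla u_0\cdot Z\nabla g+k^2\int_D\delta n\,u_0g$$
up to an error $C(\ell L)^C\varepsilon^{d+1}$. This proves (4.1).

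The relevant centers $z$ fill a volume at most $C(\ell/\varepsilon)^d$. So (H) and (2.3) give $\operatorname{Var}X\le C\varepsilon^{d+2}|\log\varepsilon|^C$. $\square$

### 4.2 Proof of (c)

By (a) and $\mathbb EU_\varepsilon=0$, it suffices to show that $\operatorname{Var}(V_\varepsilon-U_\varepsilon)\le C\varepsilon^{d+1}$.

Let $\tilde Y^i$ be defined as $Y^i$, but with $A=a$. For that choice of $A$, Lemma 1 gives $\delta We_i=\mathcal G(\delta a\,W'e_i)$. So, in microscopic variables and with $Q=D/\varepsilon$,
$$\delta(V_\varepsilon-U_\varepsilon)=-\varepsilon^d\int_{B_\ell(z)}\Big(1_Q\,\delta a\,(Z'-W')e_i\cdot Y^i+\delta a\,W'e_i\cdot(1_QY^i-\tilde Y^i)\Big).$$
Put $\varpi(x)=t(x)^{-3/4}(1+\varepsilon|x|)^{1-d}$. We claim that, for all $x\in\mathbb R^d$,
$$\big([1_Q(Z-W)]+[Y^i-1_QWh^i]+[\tilde Y^i-1_QWh^i]\big)(x)\le CN_x^C\varpi(x).\tag{4.4}$$

The first term is covered by (2.7). For the other two, use (3.5). The contribution $h^i_j(\nabla\psi_j-1_Q\nabla\phi_j)$ is supported in $B'/\varepsilon$ and is covered by (2.7). By Lemma 3, the remaining contributions $\psi_j\nabla h_j^i$ and $\mathcal G\tilde\Phi$ are bounded by
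$$C(LN_x\lg|x|)^C\,\varepsilon\,(1+\varepsilon|x|)^{-d}.$$
Since $N_0\le CN_x\lg^{m_0}|x|$, this is at most $CN_x^C\varepsilon^{3/4}(1+\varepsilon|x|)^{1/4-d}\le CN_x^C\varpi(x)$. This proves (4.4).

Applying (4.4) to both media and using Lemma 1,
$$|\delta(V_\varepsilon-U_\varepsilon)|\le C\varepsilon^d(\ell N_z)^C\varpi(z).$$
The moments of $N_z$ do not depend on $z$, and $\int\varpi^2\le C\varepsilon^{1-d}$. Now (H) gives the claim. $\square$

## 5. The mean

### 5.1 The effective constants

**Lemma 8.** *The limits (1.3) and (1.4) exist, with error $O(R^{-1}\lg^CR)$ uniformly in $\nu$. The matrix $M$ is bounded, and $\Gamma_{ijl}=-\Gamma_{jil}$.*

*Proof.* We use microscopic variables, normalize $(p)_{B_1}=0$, and read $\preceq$ with $\varepsilon=1/R$. For $R\le R'\le2R$, let $\tilde p=p^R-p^{R'}$. This field is stationary and centered, and $|\nabla^j\tilde p|\preceq R^{-j}$ on $B_R$. It suffices to bound the change of each quantity between $R$ and $R'$, and then sum over dyadic scales.

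*Bulk constants.* For scalar components $p_1,p_2$ of $p$, stationarity gives
$$\mathbb E[\tilde p_1\partial_lp_2]=-\mathbb E\int\partial_l(\varphi_R\tilde p_1)\,p_2=O(R^{-1}\lg^CR).$$
So $\langle p_1,\partial_lp_2\rangle:=\lim_R\mathbb E[p_1^R\partial_lp_2]$ exists, with the stated rate. Since $\mathbb E\,\partial_l(p_1^Rp_2^R)=0$ and $|\nabla\varphi_R*p|\preceq R^{-1}$ near the origin,
$$\langle p_1,\partial_lp_2\rangle=-\langle p_2,\partial_lp_1\rangle .$$
By (1.1) and $\mathbb Ep^R=0$, we get $b_j=\langle\phi_j,\nabla\cdot\beta\rangle$ and
$$\Gamma_{ijl}=\langle\phi_j,q_{il}\rangle-\langle\sigma_{j,ml},\partial_m\phi_i\rangle=\langle\phi_j,q_{il}\rangle-\langle\phi_i,q_{jl}\rangle .$$

*Surface constant.* Choose $\zeta\in C_c^\infty(B_R)$ with $|\nabla^j\zeta|\le CR^{1-d-j}$ and with integral $1$ on each plane $\{x\cdot\nu=-s\}$, $0\le s\le1$. Put $q_i^H=aZ^He_i-\bar ae_i$, which is divergence-free in $H$. By tangential stationarity and $\mathbb E\tilde p=0$, the change in (1.4) equals
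$$\mathbb E\int\zeta\big(\tilde\phi_j\nabla\eta\cdot q_i^H-\tilde\sigma_j\nabla\eta\cdot\nabla\psi_i^H\big)=\mathbb E\int\eta\Big(\big(\nabla\cdot(\zeta\tilde\sigma_j)\big)\cdot\nabla\psi_i^H-\nabla(\zeta\tilde\phi_j)\cdot q_i^H\Big).$$
On the right, the smooth factors are $\preceq R^{-d}$ and their gradients are $\preceq R^{-d-1}$. By (2.7) and (2.4), replacing $\nabla\psi_i^H$ by $\nabla\phi_i$ and $q_i^H$ by $\nabla\cdot\sigma_i$ costs $O_*(R^{-1})$. One more integration by parts shows that the rest is also $O_*(R^{-1})$.

Finally, for a fixed $R$ the expression in (1.4) is bounded in $\nu$ by (2.7). So $M$ is bounded. $\square$

### 5.2 Proof of (b)

In macroscopic variables, put $\bar p=\varphi*p$ and $\hat p=p-\bar p$. Thus $\hat p=\varepsilon p^R(\cdot/\varepsilon)$ with $R=1/\varepsilon$. On bounded sets $[\hat p]+\|\bar p\|_{C^2}\preceq\varepsilon$. Also $\mathbb E\nabla\bar p=0$.

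Define $\hat\Lambda_j$ and $\hat f_j$ using $\hat p$ in place of $p$. Set $r_j=\nabla\cdot\bar\sigma_j-a\nabla\bar\phi_j$, so that $(a-\bar a)e_j+a\nabla\hat\phi_j=\nabla\cdot\hat\sigma_j+r_j$. Identity (2.5) then gives, for $v\in H^1(D)$,
$$\int_D\big((a-\bar a)h+a\nabla(\eta h_j\hat\phi_j)\big)\cdot\nabla v=\int_D\Xi(h)\cdot\nabla v,$$
where
$$\Xi(h)=h_j\hat f_j+\eta h_jr_j+\eta\hat\Lambda_j\nabla h_j,\qquad[\Xi(h)]\preceq\omega\,\|h\|_{C^1}.$$

Take $(h,v)=(\nabla g,u_\varepsilon)$ and use the equation for $u_\varepsilon$. Then take $(h,v)=(h^i,x_i+\psi_i)$ and use that $x_i+\psi_i$ is $a$-harmonic in $D$. This gives, on $\mathcal E_\varepsilon$,
$$F_\varepsilon=-\int_D\Xi(\nabla g)\cdot\nabla u_\varepsilon+k^2\int_D\eta n\hat\phi_j\partial_jg\,u_\varepsilon+k^2\int_D(n-\bar n)u_\varepsilon g,$$
and, for every tame medium,
$$V_\varepsilon=-\int_D\Xi(h^i)\cdot Ze_i+k^2\int_D(n-\bar n)u_0g.\tag{5.1}$$
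By Lemma 7, replacing $\nabla u_\varepsilon$ by $Z\nabla u_0$ costs $O_*(\varepsilon^2)$. Moreover $\Xi(h^i)=\partial_iu_0\,\Xi(\nabla g)+\eta\,\partial_jg\,\hat\Lambda_j\nabla\partial_iu_0$. So the layer terms cancel:
$$F_\varepsilon-V_\varepsilon=\int_D\eta\,\partial_jg\,\big(\hat\Lambda_j\nabla\partial_iu_0\cdot Ze_i+k^2n\hat\phi_ju_\varepsilon\big)+k^2\int_D(n-\bar n)(u_\varepsilon-u_0)g+O_*(\varepsilon^2).$$

In the first integral, replacing $\eta,Z,u_\varepsilon$ by $1,W,u_0$ costs $O_*(\varepsilon^2)$. For the second, let $w=(u_\varepsilon-u_0-\hat\phi_i\partial_iu_0)g$. Lemma 7 and (3.1) give $[w]\preceq\varepsilon$ and $[\nabla(\eta w)]\preceq\omega$. By (3.3), $\int_D(n-\bar n)w=O_*(\varepsilon^2)$. Hence
$$F_\varepsilon-V_\varepsilon=\int_D\partial_jg\,\hat\Lambda_j\nabla\partial_iu_0\cdot We_i+k^2\int_D\hat\phi_j\big(nu_0\partial_jg+(n-\bar n)g\,\partial_ju_0\big)+O_*(\varepsilon^2).$$
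This also holds off $\mathcal E_\varepsilon$, where $1\preceq\varepsilon^2$ by Lemma 6.

The random factors in the integrals are stationary. By Lemma 8,
$$\mathbb E[F_\varepsilon-V_\varepsilon]=\varepsilon\int_D\big(\Gamma_{ijl}\,\partial_{il}u_0\,\partial_jg+k^2b\cdot\nabla(u_0g)\big)+O(\varepsilon^2|\log\varepsilon|^C).$$
Since $\Gamma_{ijl}\partial_{ij}g=0$, the divergence theorem shows that the integral equals $\mathcal S_0(g)$. Together with (a), this proves (b). $\square$

### 5.3 Proof of (d)

Let $\gamma_0=\frac12-\frac1{p_*}$. The next lemma is stated in microscopic variables.

**Lemma 9.** *Let $Q=D/\varepsilon$, and let $H$ be its tangent half-space at $x_0\in\partial Q$. Then $\|Z^Q-Z^H\|_{L^2(B_3(x_0))}\preceq\varepsilon^{\gamma_0}$.*

*Proof.* Let $r=\varepsilon^{-1/2}$ and $E=B_r(x_0)$. The difference $v=\psi_j^Q-\psi_j^H$ solves $-\nabla\cdot a^Q\nabla v=\nabla\cdot\Sigma$, where
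$$\Sigma=(a^Q-a^H)\nabla\psi_j^H+(1_Q-1_H)(a-\bar a)e_j$$
is supported in $Q\triangle H$. A point $y\in B_{2r}(x_0)$ of this set lies within distance $C\varepsilon|y-x_0|^2\le C$ of $\partial H$. In particular the weights $t$ for $Q$ and $H$ are comparable on $E$, and (2.7) gives $[\nabla v]\preceq1/t$ there.

Meyers' estimate gives $\|\nabla\psi^H\|_{L^{p_*}(B_1(y))}\preceq1$ for $y\in B_{2r}(x_0)$. By Hölder's inequality,
$$[1_E\Sigma](y)\preceq\big(\varepsilon(1+|y-x_0|)^2\big)^{\gamma_0}\,1_{\{t(y)\le C\}} .$$
Let $\nabla v_1=\mathcal G(1_E\Sigma)$, with $A=a^Q$. Lemma 3 gives $[\nabla v_1]\preceq1/t$ on $E$. Since $2\gamma_0<1$, it also gives, on $B_3(x_0)$,
$$[\nabla v_1]\preceq\sum_{m\ge0}2^{-m}(\varepsilon4^m)^{\gamma_0}\le C\varepsilon^{\gamma_0}.$$

The function $v_2=v-v_1$ is $a^Q$-harmonic in $E$, and $[\nabla v_2]\preceq1/t$ there. By (2.1) and (2.4), $[1_E(v_2-(v_2)_E)]\preceq1$. Caccioppoli's inequality and Lemma 2 give $[\nabla v_2]\preceq1/r=\varepsilon^{1/2}$ on $B_3(x_0)$. $\square$

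We now take expectations in (5.1). The last integral there has mean zero. We treat the three parts of $\Xi(h^i)$ in turn.

*The part with $\hat\Lambda_j\nabla h_j^i$.* Replacing $\eta Z$ by $W$ costs $O_*(\varepsilon^2)$. By Lemma 8 and the divergence theorem, this part contributes
$$-\varepsilon\int_{\partial D}\Gamma_{ijl}\nu_lh_j^i+O(\varepsilon^2|\log\varepsilon|^C)$$
to $\mathbb EV_\varepsilon$.

*The part with $r_j$.* Replacing $Z$ by $W$ costs $O_*(\varepsilon^2)$, and
$$r_j\cdot We_i=(\nabla\cdot\bar\sigma_j)\cdot(e_i+\nabla\phi_i)-\nabla\bar\phi_j\cdot(\bar ae_i+\nabla\cdot\sigma_i).$$
The terms with $e_i$ and $\bar ae_i$ have mean zero. After multiplication by $\eta h^i_j$ and integration by parts, the other two are $O_*(\varepsilon^2)$.

*The part with $\hat f_j$.* Use microscopic variables, with $Q=D/\varepsilon$. For $x_0\in\partial Q$, let
$$C^Q(x_0)=\{z-s\nu(z):z\in\partial Q\cap B_1(x_0),\ 0<s<1\}.$$
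Each point of the unit layer lies in $C^Q(x_0)$ for a set of $x_0$ of surface measure $|C_\nu|(1+O(\varepsilon))$. So this part contributes
$$-\frac{\varepsilon^d}{|C_\nu|}\int_{\partial Q}h_j^i(\varepsilon x_0)\,\Big(\mathbb E\int_{C^Q(x_0)}\hat f_j^Q\cdot Z^Qe_i\Big)dS(x_0)+O(\varepsilon^2|\log\varepsilon|^C).$$

Let $H$ be the tangent half-space at $x_0$. The cells $C^Q(x_0)$ and $C^H(x_0)$ differ by a set of volume $O(\varepsilon)$. On their intersection, the two cutoffs $\eta$ and their gradients differ by $O(\varepsilon)$. Since $p^R$ is stationary with $\mathbb E|p^R|^2\le C\lg^CR$,
$$\big\|1_{C^Q(x_0)}\hat f_j^Q-1_{C^H(x_0)}\hat f_j^H\big\|_{L^2(\Omega\times\mathbb R^d)}\le C\varepsilon^{1/2}|\log\varepsilon|^C .$$
By Lemmas 9 and 8, the inner expectation is therefore $|C_\nu|M_{ij}(\nu(x_0))+O(\varepsilon^{\gamma_0}|\log\varepsilon|^C)$, uniformly in $x_0$.

Adding the three parts,
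$$\mathbb EV_\varepsilon=-\varepsilon\int_{\partial D}\big(M_{ij}(\nu)+\Gamma_{ijl}\nu_l\big)\partial_iu_0\,\partial_jg+O(\varepsilon^{1+\gamma_0}|\log\varepsilon|^C).$$
With (b), this proves (d) for every $\gamma<\gamma_0$. The proof of Theorem 1 is complete. $\square$

## 6. Proof of Theorem 2

### 6.1 The family of media

Take a unit-intensity Poisson process with independent uniform marks. Keep a point if it has the smallest mark within distance $2$; this is the Matérn process. Let $S$ be the union of the balls of radius $\frac12$ around the kept points, and put $\xi=1_S-\mathbb E1_S$.

By isotropy, $(1+\tau\xi)I$ has a scalar homogenized matrix $\alpha(\tau)I$, and $\alpha(\tau)=1+O(\tau^2)$. For a small $\tau_0>0$ and $|\tau|\le\tau_0$, set
$$a=\frac{1+\tau\xi}{\alpha(\tau)}I,\qquad n=1,\qquad D=B_1 .$$
Then $\bar a=I$. So $u_0=e^{\mathrm ik\theta\cdot x}$ and $G_0$ is the free Green function, for every $\tau$. Take $k$ small, and then $y=-T\theta$ with $T$ large. Up to a nonzero factor, $g=G_0(\cdot,y)$ is then as close as we wish to $e^{\mathrm ik\theta\cdot x}$ in $C^1(\overline D)$.

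Let $\Pi=\nabla\Delta^{-1}\nabla\cdot$. Off the origin its kernel is
$$\Pi(z)=\frac{I-d\,\hat z\otimes\hat z}{|S^{d-1}|\,|z|^d},\qquad\hat z=z/|z| .$$
With $Q=D/\varepsilon$, the corrector equations read $W=I-\tau\Pi(\xi W)$ on stationary fields and $Z-I=-\Pi(1_Q(a-I)Z)$ in $L^2(\mathbb R^d)$. Their Neumann series show that $X_\varepsilon(\tau):=V_\varepsilon-U_\varepsilon$ extends holomorphically to $|\tau|<2\tau_0$, with values in $L^2(\Omega)$ and a bound uniform in $\varepsilon$. Its coefficient of $\tau^2$ is
$$X_\varepsilon^{(2)}=-\varepsilon^d\int_Q\int_{Q^c}\xi(x)\xi(x')\,\nabla g(\varepsilon x)\cdot\Pi(x-x')\nabla u_0(\varepsilon x)\,dx'dx .$$
The integral converges at infinity in $L^2(\Omega)$, because $\xi$ is centered and has finite range of dependence.

### 6.2 The variance of $X_\varepsilon^{(2)}$

Let $\mathsf D_z$ be the change caused by adding a Poisson point at $z$ with an independent mark. The Fock space representation [16] and Jensen's inequality in the marks give, for any square-integrable $X$,
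$$\operatorname{Var}X\ge\tfrac12\iint|\mathbb E\,\mathsf D_z\mathsf D_{z'}X|^2dz\,dz' .$$
The function $\mathbb E\,\mathsf D_0\xi$ is radial and supported in $\overline B_{5/2}$. By the Margulis–Russo formula, its integral $\varrho$ is the derivative of the volume fraction with respect to the intensity. At intensity $s$ the volume fraction is $|B_{1/2}|(1-e^{-s|B_2|})/|B_2|$, so $\varrho>0$.

Take $z\in Q$ and $z'\notin Q$, both at distance at least $6$ from $\partial Q$, with $|z-z'|\le20$. The fields $\mathsf D_z\xi$ and $\mathsf D_{z'}\xi$ are independent, and they are supported in $Q$ and $Q^c$ respectively. The kernel $\Pi$ is harmonic off the origin, so the mean value property gives
$$\mathbb E\,\mathsf D_z\mathsf D_{z'}X_\varepsilon^{(2)}=-\varepsilon^d\big(\varrho^2\,\nabla g(\varepsilon z)\cdot\Pi(z-z')\nabla u_0(\varepsilon z)+O(\varepsilon)\big).$$
This has modulus at least $c\varepsilon^d$ when $z'-z$ is nearly parallel to $\theta$. Such pairs have measure at least $c\varepsilon^{1-d}$. Hence
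$$\operatorname{Var}X_\varepsilon^{(2)}\ge c\,\varepsilon^{d+1}.\tag{6.1}$$

### 6.3 The mean of $X_\varepsilon^{(2)}$

Let $\mathsf C(|z|)=\mathbb E[\xi(0)\xi(z)]$, which has compact support. Then
$$\varepsilon^{-1}\mathbb EX_\varepsilon^{(2)}\longrightarrow-\int_{\partial D}\nabla g\cdot\Big(\int\mathsf C(|z|)\,\Pi(z)\,(z\cdot\nu)_+\,dz\Big)\nabla u_0 .$$
The inner matrix is trace-free and invariant under orthogonal maps fixing $\nu$. So it is a multiple of $I-d\,\nu\otimes\nu$. Its $\nu\nu$ entry is
$$\int_0^\infty\mathsf C(r)\,dr\;\cdot\;\frac1{2|S^{d-1}|}\int_{S^{d-1}}(1-d\hat z_1^2)\,|\hat z_1| .$$
The second factor is negative, because $\hat z_1^2$ has mean $1/d$ and increases with $|\hat z_1|$. The first is a positive multiple of the integral of the spectral density of $\xi$ over a hyperplane through $0$. That density is radial, continuous, nonnegative and not identically zero, so the first factor is positive.

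For $g=e^{\mathrm ik\theta\cdot x}$, the limit is therefore a nonzero multiple of
$$\int_{S^{d-1}}(1-d\hat z_1^2)\,e^{2\mathrm ik\hat z_1}=2k^2\int_{S^{d-1}}(d\hat z_1^2-1)\hat z_1^2+O(k^4),$$
which is nonzero for small $k$. So, for our choice of $y$,
$$\lim_{\varepsilon\to0}\varepsilon^{-1}\mathbb EX_\varepsilon^{(2)}\ne0.\tag{6.2}$$

### 6.4 From the Taylor coefficient to a fixed medium

**Lemma 10.** *Let $\Phi_\varepsilon$ be uniformly bounded holomorphic functions on $|\tau|<2\tau_0$ with values in a Hilbert space, and let $s>0$. If $\|\Phi_\varepsilon(\tau)\|=O(\varepsilon^s)$ for each $\tau\in J=[-\tau_0,\tau_0]$, then $\|\Phi_\varepsilon''(0)\|=O(\varepsilon^{s'})$ for every $s'<s$.*

*Proof.* The closed sets
$$J_j=\{\tau\in J:\|\Phi_\varepsilon(\tau)\|\le j\varepsilon^s\text{ for all }\varepsilon\le1/j\}$$
increase to $J$. So $\delta_j=1-|J_j|/|J|$ tends to $0$.

The Taylor polynomial of $\Phi_\varepsilon$ of degree $m=\lceil s|\log_2\varepsilon|\rceil$ approximates it on $J$ within $C\varepsilon^s$. By the Remez inequality [17], for large $j$ the supremum of this polynomial on $J$ is at most $e^{Cm\sqrt{\delta_j}}$ times its supremum on $J_j$. By Markov's inequality [17], its second derivative is at most $Cm^4$ times its supremum on $J$. Both inequalities extend to Hilbert-valued polynomials by duality. Thus
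$$\|\Phi_\varepsilon''(0)\|\le C_j\,|\log\varepsilon|^4\,\varepsilon^{s(1-C\sqrt{\delta_j})},$$
and we take $j$ large. $\square$

Suppose the left side of (c) were $O(\varepsilon^{(d+1)/2+\delta})$ for every $\tau\in J$, where we may assume $\delta<\frac12$. By (a), the same bound would hold for $X_\varepsilon-\mathbb EX_\varepsilon$. Lemma 10 then contradicts (6.1).

Suppose instead that $\mathcal S(g)=0$ for every $\tau\in J$. Here $\mathcal S_0=0$ by parity, so (b) and (d) give $\mathbb EX_\varepsilon=O(\varepsilon^{1+\gamma})$, with $\gamma$ independent of $\tau$. Lemma 10 then contradicts (6.2). This proves Theorem 2. $\square$
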